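# The 2-closures of primitive permutation groups of rank 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skresanov described the 2-closures of the rank 3 permutation groups of sufficiently large degree. We extend the description to primitive groups of rank 4. The main step classifies the irreducible linear groups with three orbits on nonzero vectors, up to having the same orbits and with finitely many exceptions. We also extend the one-dimensional case of Skresanov's theorem from rank 3 to all ranks up to $n^{1/4}/\log_2 n$, where $n$ is the degree.

## 1. Introduction

The *rank* of $G\le \mathrm{Sym}(\Omega)$ is its number of orbits on $\Omega^2$. The *2-closure* $G^{(2)}$ is the largest subgroup of $\mathrm{Sym}(\Omega)$ with the same orbits on $\Omega^2$.

### Previous results

Skresanov [Sk] described $G^{(2)}$ for rank 3 groups of sufficiently large degree. Guo, Vasil'ev and Wang [GVW] settled the remaining affine rank 3 groups. Both papers rest on Liebeck's classification [Li] of the affine rank 3 groups.

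The non-affine primitive groups of rank 4 are classified; see Allen [Al] and the references there. I know of no analogue of Liebeck's theorem for rank 4. The distance-transitive case is known [vB], and Giudici, Morgan and Zhou [GMZ] studied the 2-closed primitive rank 4 groups that are not automorphism groups of digraphs.

For one-dimensional groups, Skresanov proved that a primitive rank 3 subgroup of $\mathrm{A\Gamma L}_1(n)$ has its 2-closure in $\mathrm{A\Gamma L}_1(n)$ when $n$ is large. For the automorphism group of the generalized Paley graph of order $n=p^d$ and index $k$, the same inclusion was proved by Lim and Praeger [LP] when $k\mid p-1$. Ponomarenko [Po] proved it when $n$ is large relative to $k$; his bound allows $k$ of order $\sqrt{\log n}$.

### Notation

Throughout, $V$ is a finite vector space over $\mathbb F_p$, $V^\#=V\setminus\{0\}$, and $q=p^f$. We write $N(L)$ for the normalizer of $L$ in $\mathrm{GL}(V)=\mathrm{GL}_{\mathbb F_p}(V)$, and $H^\infty$ for the last term of the derived series of $H$. The group
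$$\Gamma_m(q)=(\mathrm{GL}_2(q)\circ \mathrm{GL}_m(q))\rtimes \mathrm{Aut}(\mathbb F_q)$$
acts on $U\otimes W$, where $U=\mathbb F_q^2$ and $W=\mathbb F_q^m$.

Let $E$ be a finite field. Call $A\subset E^\times$ *admissible* if its stabilizer in $\Gamma\mathrm L_1(E)$ has exactly two orbits on $E^\times$, namely $A$ and its complement. The squares in odd characteristic are an example. Admissible sets are the suborbits of one-dimensional rank 3 groups; see [Mu].

### New results

**Theorem 1.** *There is an absolute constant $n_0$ such that every primitive group $G\le\mathrm{Sym}(\Omega)$ of rank 4 and degree $n>n_0$ satisfies one of the following.*

**(I)** *$G$ preserves a product decomposition $\Omega=\Lambda^3$, and $G^{(2)}=\mathrm{Sym}(\Lambda)\wr S_3$ in product action.*

**(II)** *$G$ is almost simple with socle $T$, and $G^{(2)}=N_{\mathrm{Sym}(\Omega)}(T)$.*

**(III)** *$G$ is affine with socle $V$, and $G^{(2)}=V\rtimes H$. Either $H\le\Gamma\mathrm L_1(n)$, or $H\le \Gamma\mathrm L_1(\sqrt n)\wr S_2$, or $H$ belongs to one of the thirteen families below.*

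*In families 1–10, $H=N(L)$, where $L$ is identified with its image in $\mathrm{GL}(V)$.*

| | $L$ | $V$ | Two of the three orbits on $V^\#$ |
|---|---|---|---|
| 1 | $\mathrm{SL}_3(q)\circ\mathrm{SL}_m(q)$, $m\ge3$ | $3\times m$ matrices | rank 1; rank 2 |
| 2 | $\mathrm{SL}_m(q)$, $m=6,7$ | alternating matrices | rank 2; rank 4 |
| 3 | $\mathrm{SL}_3(q^2)$ | Hermitian matrices | rank 1; rank 2 |
| 4 | $E_6(q)$ | $\mathbb F_q^{27}$ | rank 1; rank 2 |
| 5 | $\Omega_{2m+1}(q)$, $q$ odd, $m\ge1$ | natural module | norm 0; norm a nonzero square |
| 6 | $\mathrm{Sp}_{2m}(q)$, $m\ge2$ | $W\oplus W$ | pairs spanning a 1-space; pairs spanning a totally isotropic 2-space |
| 7 | $\mathrm{SL}_m(q)$, $m\ge3$ | $W\oplus W^*$ | one component zero; incident pairs |
| 8 | $\mathrm{Sp}_4(q)$, $q$ even | $W\oplus W^\theta$ | one component zero; incident pairs |
| 9 | $\mathrm{Spin}_9(q)$ | spin module $\mathbb F_q^{16}$ | highest weight vectors; other singular vectors |
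| 10 | $\mathrm{Spin}_8^-(q)$ | half-spin module $\mathbb F_{q^2}^{8}$ | highest weight vectors; other singular vectors |

*Here $W$ is the natural module and $\theta$ is the exceptional graph automorphism. Incidence refers to points and hyperplanes in family 7, and to points and lines of the symplectic quadrangle in family 8.*

**11.** *$H$ is the stabilizer in $\Gamma_m(q)$, $m\ge2$, of a set $\Sigma$ of points of the projective line $\mathbb P(U)$. Here $2\le|\Sigma|\le q-1$, and the stabilizer of $\Sigma$ in $\mathrm{P\Gamma L}_2(q)$ is transitive on $\Sigma$ and on its complement.*

**12.** *$H$ is the stabilizer of $Q^{-1}(A)$ in the group $\Gamma\mathrm O^\pm_{2m}(q)$ of semisimilarities of a nondegenerate quadratic form $Q$. Here $m\ge2$ and $A\subset\mathbb F_q^\times$ is admissible.*

**13.** *$V=E^2$ with $E=\mathbb F_{q^3}$, and $H$ is the stabilizer of $\{(x,y):xy^q-x^qy\in A\}$ in $(\mathrm{GL}_2(q)\circ E^\times)\rtimes\mathrm{Aut}(E)$. Here $A\subset E^\times$ is admissible, and its stabilizer in $\Gamma\mathrm L_1(E)$ is transitive on $E^\times/\mathbb F_q^\times$.*

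*Conversely, if $H$ is in one of families 1–13 and $|V|>n_0$, then $V\rtimes H$ is primitive, has rank 4, and is 2-closed.*

Several of these families are classical, and instances of family 11 appear in [GMZ]. The main new assertion is that the list in (III) is complete. Parts (I) and (II) follow quickly from known results. Together with [Sk], Theorem 1 describes the 2-closures of all primitive groups of rank at most 4 and large degree.

**Theorem 2.** *Let $n$ be a sufficiently large prime power, and let $C\le\mathbb F_n^\times$ have index $k\le n^{1/4}$. Every permutation group on $\mathbb F_n$ containing all maps $x\mapsto cx+b$ $(c\in C,\ b\in\mathbb F_n)$ is 2-transitive or lies in $\mathrm{A\Gamma L}_1(n)$. This fails for $k=n^{1/4}+1$ whenever $n$ is a fourth power.*

*In particular, if $G\le\mathrm{A\Gamma L}_1(n)$ is primitive of rank $r$ with $3\le r\le n^{1/4}/\log_2n$, then $G^{(2)}\le\mathrm{A\Gamma L}_1(n)$.*

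Thus Ponomarenko's inclusion holds for large $n$ throughout the range $2\le k\le n^{1/4}$, and this upper limit is sharp.

The proofs use the classification of finite simple groups. I do not compute $n_0$ or treat imprimitive permutation groups of rank 4. From now on all degrees are sufficiently large, and asymptotic notation refers to the degree tending to infinity.

## 2. Quoted results

**(Q1) Hering's theorem** ([He]; [Li, Appendix 1]). With finitely many exceptions, if $K\le\mathrm{GL}(V)$ is transitive on $V^\#$, then either $K\le\Gamma\mathrm L_1(|V|)$, or $K^\infty$ is $\mathrm{SL}_m(q)$, $\mathrm{Sp}_m(q)$ or $G_2(q)$ acting naturally on $V=\mathbb F_q^m$. In the last case $m=6$ and $q$ is even. For large $|V|$ these three groups are quasisimple, transitive on $V^\#$, and have trivial Schur multiplier.

**(Q2) Dickson's theorem** (see [Hu, II.8]). Let $q$ be large. A subgroup of $\mathrm{PGL}_2(q)$ contains $\mathrm{PSL}_2(q)$, or has a nontrivial normal $p$-subgroup and a unique fixed point, or has order at most $2(q+1)$, or is conjugate to $\mathrm{PSL}_2(\sqrt q)$ or $\mathrm{PGL}_2(\sqrt q)$.

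**(Q3) Affine distance-transitive graphs** [vB]. With finitely many exceptions, a graph of diameter 3 with a primitive affine distance-transitive group is a Hamming graph, or is the Cayley graph of the first orbit in one of families 1–4. On the latter graphs $V\rtimes N(L)$ is distance-transitive. In families 1–3 it is the full automorphism group [BCN, §§9.5, 10.8]. The automorphism group of the Hamming graph on $\Lambda^t$ is $\mathrm{Sym}(\Lambda)\wr S_t$ [BCN, 9.2.1].

**(Q4) Automorphism groups** (all stated or proved in [Sk]).

- The Cayley graph of the rank one tensors in $U\otimes W$ has group $V\rtimes\Gamma_m(q)$ for $m\ge3$. For $m=2$ it has group $V\rtimes\Gamma_2(q).2=V\rtimes\Gamma\mathrm O_4^+(q)$.
- The Cayley graph of the singular vectors of a nondegenerate quadratic form in dimension at least 3 has group $V\rtimes\Gamma\mathrm O$ (Schröder's theorem).
- The Cayley graph of the pure spinors in the half-spin module of $D=\mathrm{Spin}^+_{10}(q)$ has group $V\rtimes N(D)$.
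- The automorphism group of the rank 3 graph of $E_6(q)$ is almost simple with that socle.

**(Q5) Socles of closures.** Let $G$ be primitive but not 2-transitive, and suppose that $G$ and $G^{(2)}$ have different socles. Then both preserve a nontrivial product decomposition, or both are almost simple [PS, Theorem 2]. In the second case, with finitely many exceptions, $G^{(2)}$ has socle $\Omega_7(q)$ or $\mathrm P\Omega_8^+(q)$ and acts on an orbit of nonsingular hyperplanes of the natural module [LPS, Theorem 1]. The ranks of these actions tend to infinity with $q$.

**(Q6) Almost simple groups.** Let $G$ be primitive and almost simple of large degree, with socle $T$.

- (a) If $G$ is 2-transitive, so is $T$ [Ca, §5].
- (b) If $G$ has rank 3, then either $T$ has rank 3, or $T=\mathrm{Sp}_{2m}(8)$ and $|G:T|=3$ ([KaL]; [BvM, Chapter 11]).
- (c) If $G$ preserves a nontrivial product decomposition, then $T=\mathrm{Sp}_4(q)$ and the degree is at least $q^8/5$ [PSch, Theorem 8.21].
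- (d) If the degree is a prime power, then $G$ is 2-transitive [Gu].

Facts from representation theory are stated where they are used.

## 3. Linear groups of diameter two

Say that $H\le\mathrm{GL}(V)$ has *diameter two* if
$$V=(\Delta\cup\{0\})+(\Delta\cup\{0\})$$
for every nonempty $H$-invariant set $\Delta=-\Delta\subseteq V^\#$. Counting unordered pairs then gives
$$2|V|\le(|\Delta|+2)^2.\tag{1}$$
The factor 2 will eliminate many borderline modules.

If $L$ is of Lie type in characteristic $p$, let $\Delta(L)$ be the set of nonzero vectors fixed by some Sylow $p$-subgroup of $L$. These are the *highest weight vectors*. The set $\Delta(L)$ is $N(L)$-invariant.

The first step of the next proof is the standard reduction of Aschbacher [As], also used in [Li]. Affine groups with orbital graphs of diameter two were studied in [AGP] and by Rekvényi [Re], whose partial classification overlaps case (D).

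**Proposition 3.** *Let $H\le\mathrm{GL}(V)$ be irreducible of diameter two, with $|H|\ge|V|^{2/3}$ and $|V|$ large. Then one of the following holds.*

**(A)** *$H\le\Gamma\mathrm L_1(|V|)$.*

**(B)** *$H$ permutes transitively the summands of a decomposition $V=V_1\oplus V_2$.*

**(C)** *$H\le\Gamma_m(q)$ with $m\ge3$, or $H\le\Gamma_2(q).2$.*

**(D)** *$H$ has an irreducible quasisimple normal subgroup $L$. With $F=\mathrm{End}_L(V)$, one of the following holds.*

- **(D1)** *$L$ is transitive on $V^\#$.*
- **(D2)** *$H\le\Gamma\mathrm O_{2m+1}(q)$ with $q$ odd and $m\ge1$.*
- **(D3)** *$H\le\Gamma\mathrm O^\pm_{2m}(q)$ with $m\ge3$, or $H\le\Gamma\mathrm O_4^-(q)$. The $L$-orbits on $V^\#$ are the level sets of the form.*
- **(D4)** *$L$ is $\mathrm{SL}_5(q)$ on $\bigwedge^2\mathbb F_q^5$, or $\mathrm{Spin}_{10}^+(q)$ on $\mathbb F_q^{16}$, or $\mathrm{Sz}(q)$ on $\mathbb F_q^4$.*
- **(D5)** *$(L,V)$ is as in family 9 or 10.*
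- **(D6)** *$L$ is $\mathrm{PSp}_6(q)$ on $\mathbb F_q^{14}$, or $F_4(q)$ on $\mathbb F_q^{26}$, or ${}^3D_4(q)$ on $\mathbb F_{q^3}^8$.*

*In (D4)–(D6) we have $|\Delta(L)|=O(|V|^{7/10})$, except that $|\Delta(\mathrm{Sz}(q))|=(q^2+1)(q-1)$. In (D5) and (D6), $N(L)$ acts by semisimilarities of a nondegenerate quadratic form over $F$ that vanishes on $\Delta(L)$.*

### Proof, step 1: reduction to a quasisimple group

Suppose that $H$ permutes the summands of $V=V_1\oplus\dots\oplus V_t$ with $t\ge2$. Taking $\Delta=\bigcup V_i^\#$ gives $t=2$, which is (B). So assume that $H$ is a primitive linear group.

Suppose that $H$ preserves semilinearly a tensor decomposition over some field, with factors of dimension at least 2, possibly permuting the factors. Then every tensor is a sum of at most two pure tensors. Three factors would give a tensor of rank 3, as would two factors of dimension at least 3. Hence (C) holds.

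By the Skolem–Noether theorem, this applies whenever $H$ normalizes a noncommutative simple subalgebra of $\mathrm{End}(V)$ that contains 1 and acts reducibly. We assume from now on that there is no invariant tensor decomposition.

Choose a maximal subfield $F\subseteq\mathrm{End}(V)$ normalized by $H$. Put
$$a=\dim_FV,\qquad Z=F^\times,\qquad \hat H=HZ,\qquad \hat H_1=\hat H\cap\mathrm{GL}_F(V).$$

Suppose that $\hat H_1=Z$. Then $\hat H=Z\langle g\rangle$, where $g$ induces a field automorphism of some order $e$, and $g^e$ is a scalar in its fixed field. The norm is surjective, so we may rescale $g$ to get $g^e=1$. By Hilbert's Theorem 90, $g$ fixes a vector $v\ne0$. Irreducibility gives $V=Fv$, and (A) holds.

Otherwise $a\ge2$. Choose a minimal normal subgroup $R/Z$ of $\hat H/Z$ inside $\hat H_1/Z$. By primitivity, $V$ is a homogeneous $\mathbb F_pR$-module, so $R$ spans a simple algebra. Its centre is $F$, by maximality of $F$. The algebra is noncommutative, so it acts irreducibly. Thus $R$ is absolutely irreducible over $F$.

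If $R/Z$ is abelian, then $|R/Z|=a^2$. The group $\hat H_1/Z$ acts faithfully on $R$, and at most $a^2$ automorphisms of $R$ are trivial on both $Z$ and $R/Z$. Therefore
$$|H|\le |F|\log_2|F|\cdot a^{2+4\log_2a}\le|V|^{1/2+o(1)},$$
a contradiction.

So $R'$ is a central product of quasisimple groups permuted by $H$. Two or more factors would give an invariant tensor decomposition. Hence $L=R'$ is quasisimple, and $L\le\hat H_1'\le H$. The $\mathbb F_p$-span of $L$ is again a noncommutative simple algebra. So $L$ is irreducible over $\mathbb F_p$ and $\mathrm{End}_L(V)=F$. In particular,
$$|H|\ \text{ divides }\ |F^\times|\,|\mathrm{Aut}\,L|.\tag{2}$$

### Step 2: the characteristic of $L$

By (2), $|\mathrm{Aut}\,L|\ge|V|^{1/6}$. So $|L|\to\infty$ and $a=O(\log|L|)$. This excludes the sporadic groups. It also excludes groups of Lie type in characteristic other than $p$, whose minimal degrees grow faster than $\log|L|$ by the Landazuri–Seitz bounds [KL, §5.3].

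Suppose that $L/Z(L)=A_c$. For large $c$, the only nontrivial irreducible module of dimension $O(c\log c)$ for $A_c$ or its double cover is the fully deleted permutation module [Ja, Wa]. Then $|V|\ge p^{c-2}$ and $H\le\mathbb F_p^\times\times S_c$. The nonzero multiples of the vectors $e_i-e_j$ form an invariant set of size at most $pc^2$, contrary to (1).

Hence $L$ is of Lie type in characteristic $p$.

### Step 3: the modules

We postpone the Suzuki and Ree groups. Then $L$ is a quotient of $X^\sigma$, where $X$ is a simply connected simple algebraic group of rank $\ell$ with root system $\Phi$. The map $\sigma$ is the $q$-Frobenius map composed with a diagram symmetry $\tau$. For $p=2$ we identify the finite groups of types $B_\ell$ and $C_\ell$.

By Steinberg's theorems ([St, §13]; [KL, §5.4]),
$$V\otimes_F\overline F\cong\bigotimes_{i=0}^{f-1}M(\lambda_i)^{(p^i)}$$
for unique restricted weights $\lambda_i$, where $M(\lambda)$ is irreducible of highest weight $\lambda$. Let $s$ be the number of nontrivial factors.

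Extend the sequence by $\lambda_{i+f}=\tau\lambda_i$, replacing $\tau$ by its inverse if necessary. A Frobenius twist then shifts the sequence, so $|F|=p^e$, where $e$ is its least period. The nonzero terms have density $s/f$. Hence $e\ge f/s$, that is, $|F|\ge q^{1/s}$.

Let $P$ be the $\sigma$-stable parabolic subgroup stabilizing the highest weight lines of all $M(\lambda_i)$, $i\in\mathbb Z$. Put $I=|X^\sigma:P^\sigma|$ and $b=\dim X/P\le|\Phi|/2$. The fixed space of a Sylow $p$-subgroup of $L$ is a highest weight line [St, §13], so $|\Delta(L)|\le(|F|-1)I$. Now (1) gives
$$2|F|^{a-2}\le I^2.\tag{3}$$

**Large rank.** Suppose that $\ell$ exceeds a suitable absolute constant. By (3), $(a-2)/s=O(\ell^2)$, while $a\ge\ell^s$. Thus $s\le2$ and $a=O(\ell^2)$.

By [Lü, Theorem 5.1], the only nontrivial restricted modules this small are the natural module and the large composition factors of its exterior square, its symmetric square and the adjoint module, up to duality. For these, $P$ is defined by subspaces of dimension or codimension at most 2, so $I=q^{O(\ell)}$. Then (3) gives $a=O(\ell)$, and $V$ is the natural module.

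**Bounded rank.** Now $q\to\infty$ and $I=(1+o(1))q^b$. So (3) gives the strict inequality
$$|F|^{a-2}<q^{2b}.\tag{4}$$
The least dimension $c_0$ of a nontrivial irreducible $X$-module satisfies $c_0^2\ge|\Phi|+2$ in every type. Hence
$$c_0^s-2\le a-2<2bs\le s(c_0^2-2),$$
which forces $s\le2$.

Suppose that $s=2$. Then $a-2\ge|\Phi|$, so (4) gives $e<f$. By the density count, $e=f/2$. Thus all nonzero $\lambda_i$ equal one $\tau$-invariant weight $\mu$. With $c=\dim M(\mu)$ we obtain $c^2-2<4b\le4(c-1)$, so $c\le3$. The case $X=A_1$, $c=3$ has $b=1$ and fails. What remains is $\mathrm{SL}_c(q)$ on Hermitian $c\times c$ matrices, with $c=2$ or $3$. For $c=2$ this is the natural module of $\Omega_4^-(\sqrt q)$.

Suppose that $s=1$. Then $F=\mathbb F_{q^t}$, where $t$ is the length of the $\tau$-orbit of the weight. Inequality (4) becomes
$$t(a-2)<2b.\tag{5}$$
In particular $a\le|\Phi|+1$. By the tables in [Lü], the nontrivial restricted modules with $a\le|\Phi|+1$ are, up to graph automorphisms, the natural modules and those listed below. The natural modules include the orthogonal modules of dimensions 3, 5 and 6.

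| Type | Module | $a$ | $b$ if $t=1$ | $b$ if $t>1$ | Solutions of (5) |
|---|---|---|---|---|---|
| $A_{r-1}$, $r\ge5$ | $\bigwedge^2$ | $\binom r2$ | $2r-4$ | $4r-12$ | $t=1$, $r\le7$ |
| $A_{r-1}$, $r\ge3$, $p\ne2$ | $S^2$ | $\binom{r+1}2$ | $r-1$ | $2r-3$ | none |
| $A_5,A_6,A_7$ | $\bigwedge^3$ | 20, 35, 56 | 9, 12, 15 | –, 15, 21 | none |
| $A_2$, $p=3$ | adjoint | 7 | 3 | – | all |
| $B_\ell$, $3\le\ell\le6$ | spin | $2^\ell$ | $\binom{\ell+1}2$ | – | $\ell\le4$ |
| $C_\ell$, $\ell\ge3$ | $M(\omega_2)$ | $\ge2\ell^2-\ell-2$ | $4\ell-5$ | – | $\ell=3$ |
| $C_3$, $p\ne2$ | $M(\omega_3)$ | 14 | 6 | – | none |
| $D_4$ | half-spin | 8 | 6 | 9 ($t=2$), 11 ($t=3$) | all |
| $D_5,D_6,D_7$ | half-spin | 16, 32, 64 | 10, 15, 21 | 14, 20, 27 | $D_5$, $t=1$ |
| $G_2$ | minimal | 7 (6 if $p=2$) | 5 | – | all |
| $F_4$ | minimal | 26 (25 if $p=3$) | 15 | – | all |
| $E_6$ | minimal | 27 | 16 | 24 | $t=1$ |
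| $E_7$ | minimal | 56 | 27 | – | none |

**Suzuki and Ree groups.** For ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$, apply Steinberg's theorem in the same way, using a Borel subgroup. Its index is $(1+o(1))q^b$ with $b=2,3,12$ respectively, and $a\ge4^s,7^s,26^s$. The inequality $a-2<2bs$ leaves only $\mathrm{Sz}(q)$ on $\mathbb F_q^4$ and ${}^2G_2(q)$ on $\mathbb F_q^7$.

**Sorting the survivors.** The modules in families 2–4 do not have diameter two, because a vector of maximal rank is not a sum of two highest weight vectors.

An invariant quadratic or Hermitian form on an absolutely irreducible module is unique up to a scalar [KL, §2.10]. So $N(L)$ acts by semisimilarities of any such form. The remaining modules are distributed as follows.

- The natural modules of $\mathrm{SL}$ and $\mathrm{Sp}$, and the 6-dimensional $G_2$-module, give (D1).
- The natural orthogonal modules of odd dimension, and the other surviving modules of dimensions 7, 13 and 25, are orthogonal and give (D2).
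- The natural orthogonal modules of even dimension, the natural unitary modules, and the spin module of $\mathrm{Spin}_7(q)$ give (D3). For the first two this is Witt's theorem. For $\mathrm{Spin}_7(q)$, every nonzero singular vector is a highest weight vector, and a nonsingular vector has stabilizer $G_2(q)$, whose index $q^3(q^4-1)$ is the size of a level set.
- All other survivors appear in (D4)–(D6).

The estimates for $|\Delta(L)|$ follow from the values of $b$. The spin modules in (D5) and (D6) carry their standard quadratic forms. The other two modules in (D6) are the trace zero parts of cubic Jordan algebras, and carry the quadratic trace form. Highest weight vectors have nonzero weight and so are singular. ∎

## 4. Reduction to affine groups

**Lemma 4.** *Primitive affine groups $G\le K$ have the same socle.*

*Proof.* Let $A$ and $B$ be their socles. The $p$-group $A$ normalizes $B$, so $C_B(A)\ne1$. A regular abelian group is self-centralizing, so $A\cap B\ne1$. This intersection is normal in $G$, hence transitive. Therefore $A=B$. ∎

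**Proposition 5.** *Let $G$ be primitive of rank 4 and large degree. Then (I) or (II) holds, or $G$ and $G^{(2)}$ are affine with the same socle.*

*Proof.* If $G$ preserves a decomposition $\Omega=\Lambda^t$, it preserves Hamming distance, so $t\le3$. If $t=3$, the distance relations are the orbits on pairs, and (I) follows from (Q3). Assume that this does not happen. We apply the O'Nan–Scott theorem.

Suppose that $G$ has simple diagonal type with socle $T^k$. Points are cosets of the diagonal subgroup. The points represented by $(x,1,\dots,1)$, for elements $x$ of different orders, lie in different suborbits. So do the points with $j$ entries equal to a fixed $x\ne1$ and all others 1, for $0\le j\le k/2$. Hence $k\le7$ and $|T|$ has only three prime divisors. There are finitely many such simple groups, so the degree is bounded.

Suppose that $G$ is not affine, almost simple or simple diagonal. Since $t=2$, we have $G\le G_1\wr S_2$, where $G_1$ is primitive with nonabelian socle $T$, and $T^2\le G$. If $G_1$ has rank $r$, then $r(r+1)/2\le4$. So $G_1$ is 2-transitive and almost simple. By (Q6a), $T^2$ has rank 3, a contradiction.

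Thus $G$ is affine or almost simple, and the same argument applies to $G^{(2)}$. An almost simple group as in (Q6c) has point stabilizers of order $O(q^2\log q)$, so it does not have rank 4. Lemma 4 and (Q5) now show that $G$ and $G^{(2)}$ have the same socle.

Suppose that this socle $T$ is nonabelian, and put $N=N_{\mathrm{Sym}(\Omega)}(T)\ge G^{(2)}$. The orbits of the centralizer of $T$ are blocks for $G$, and $T$ is not regular. So the centralizer is trivial and $N$ is almost simple.

By (Q6a), $N$ does not have rank 2. If $N$ has rank 3, then (Q6b) gives $G=T$ and $|N:T|=3$. Each $N$-orbit on pairs then splits into one or three $T$-orbits, so $G$ has odd rank, a contradiction. Hence $N$ has rank 4 and equals $G^{(2)}$. ∎

**Lemma 6.** *In family 4, $V\rtimes N(L)$ is the full automorphism group of the Cayley graph of $\Delta(L)$.*

*Proof.* All nontrivial subdegrees exceed $|V|^{1/2}$, which excludes (I). By Proposition 5, the automorphism group is $V\rtimes H$ with $H\le\mathrm{GL}(V)$.

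Two distinct vectors of $\Delta(L)$ are adjacent exactly when their $\mathbb F_q$-span lies in $\Delta(L)\cup\{0\}$. In the graph induced on $\Delta(L)$, the classes of vertices with equal closed neighbourhoods are therefore the sets $\mathbb F_q^\times v$. The quotient by these classes is the rank 3 graph of $E_6(q)$.

An additive map that stabilizes every 1-space of a 2-space is a scalar on it. Since the quotient graph is connected, the kernel of $H$ on it is $\mathbb F_q^\times$. By (Q4), $H^\infty=L$, so $H=N(L)$. ∎

## 5. Completeness of the affine list

Let $G^{(2)}=V\rtimes H$ be primitive affine of rank 4, and assume that (I) fails. Then $H$ is irreducible and $|H|\ge(|V|-1)/3$. Since $G^{(2)}$ is 2-closed,
$$\text{if }H\le M\le\mathrm{GL}(V)\text{ and }M\text{ has at least three orbits on }V^\#,\text{ then }H=M.\tag{6}$$

Suppose that $H$ does not have diameter two. Then some invariant set $\Delta=-\Delta$ has a connected Cayley graph of diameter at least 3. Its distance classes must be the three orbits of $H$. So the graph is distance-transitive of diameter 3, with automorphism group $G^{(2)}$. By (Q3) and Lemma 6, $H$ is in one of families 1–4.

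We may therefore apply Proposition 3. Case (A) is listed in Theorem 1. We treat the other three cases in turn.

### 5.1. Case (D)

Case (D1) has rank 2. Case (D2) gives family 5, by (6).

In (D3), the singular vectors form one orbit. Hence $H$ has two orbits on the nonzero values of the form, on which it acts through $\Gamma\mathrm L_1(q)$. By (6), $H$ is in family 12.

In (D4), $L$ has two orbits on 1-spaces [Li]. Each orbit contains a 1-space on which a split torus of $L$ induces all of $\mathbb F_q^\times$. For $\mathrm{Sz}(q)$, take weight spaces. For the other two groups, take a weight vector and a sum of two weight vectors lying outside $\Delta(L)$. Thus $L$ has only two orbits on $V^\#$, a contradiction.

In (D5) and (D6), $N(L)$ preserves three sets: $\Delta(L)$, the other nonzero singular vectors, and the nonsingular vectors. They are nonempty by the bound on $|\Delta(L)|$. So (D5) gives families 9 and 10.

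In (D6), $H$ must be transitive on the nonsingular vectors. Their number is divisible by $q^7\pm1$, by $q^{13}\pm1$, or by $q^{12}-1$, respectively. By Zsigmondy's theorem it has a prime divisor $r$ modulo which $p$ has order $jf$, where respectively $j\in\{7,14\}$, $j\in\{13,26\}$, or $j=4$.

The order formulae show that $r$ divides neither $|L|$ nor $|F^\times|$. Also $r>jf>|\mathrm{Out}\,L|$. This contradicts (2).

### 5.2. Case (B)

Let $K_i$ be the group induced on $V_i$ by its stabilizer, so that $H\le K_1\wr S_2$. If $K_1$ were intransitive on $V_1^\#$, this wreath product would have at least five orbits on $V^\#$. So (Q1) applies to $K_1$. If $K_1\le\Gamma\mathrm L_1(|V_1|)$, we obtain the second alternative of (III).

Otherwise put $S_i=K_i^\infty$. Then $L=H^\infty$ is a subdirect subgroup of $S_1\times S_2$. It is proper, since otherwise $H$ would have only two orbits on $V^\#$. As the $S_i$ are quasisimple, both projections of $L$ have central kernels. As their Schur multipliers are trivial, both projections are isomorphisms.

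Thus $V_2$ is the twist of $V_1$ by an automorphism of $L$. Inner, diagonal and field automorphisms do not change $V_1$ as an $\mathbb F_pL$-module. This leaves two possibilities.

- If $V_1\cong V_2$, then $L$ spans a matrix algebra $M_m(q)$ normalized by $H$. So $H\le\Gamma_m(q)$, and we are in case (C).
- Otherwise a graph automorphism is involved, and $(L,V)$ is as in family 7 or 8. Then $N(L)$ preserves $V_1\cup V_2$. It also preserves the set of incident pairs, as these are the pairs fixed by a Sylow $p$-subgroup. By (6), $H=N(L)$.

### 5.3. Case (C)

Write $V=U\otimes W$ over $F=\mathbb F_q$, and let $R_i$ be the set of tensors of rank $i$. We first prove:

**Claim.** *Either $H$ is in family 13, or the decomposition can be chosen so that $H$ contains $1\otimes S$, where $S$ is $\mathrm{SL}(W)$, $\mathrm{Sp}(W)$ or $G_2(q)$. If $\dim W\ge3$, this subgroup is normal.*

**The case $m=2$.** Let $J$ be the image of $H\cap(\mathrm{GL}(U)\circ\mathrm{GL}(W))$ in $\mathrm{PGL}(U)\times\mathrm{PGL}(W)$, with projections $J_U$ and $J_W$. Then $|J|>q^3/(6f)$. Neither projection has a unique fixed point, since $H$ would then stabilize a subspace $u\otimes W$, $U\otimes w$ or $F(u\otimes w)$.

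Suppose that neither projection contains $\mathrm{PSL}_2(q)$. By (Q2) and the bound on $|J|$, each is $\mathrm{PSL}_2(\sqrt q)$ or $\mathrm{PGL}_2(\sqrt q)$. Each then has a unique orbit of length $\sqrt q+1$. These orbits give an $H$-invariant subset of $R_1$ of size $(q-1)(\sqrt q+1)^2$, contrary to (1).

So we may assume that $J_W\ge\mathrm{PSL}_2(q)$. If $J\cap\mathrm{PGL}(W)=1$, then $J'$ is the graph of an isomorphism $\mathrm{PSL}(U)\to\mathrm{PSL}(W)$. The fixed points of its Sylow $p$-subgroups give an $H$-invariant subset of $R_1$ of size $q^2-1$, again contrary to (1).

Hence the normal subgroup $J\cap\mathrm{PGL}(W)$ of $J_W$ contains $\mathrm{PSL}(W)$. Taking commutators gives $H\ge1\otimes\mathrm{SL}(W)$.

**The case $m\ge3$.** The set $R_1$ maps equivariantly onto the points of $\mathbb P(W)$, and $R_2$ maps onto its lines. A collineation group has at least as many orbits on lines as on points, because the incidence matrix has full rank. So $H$ is transitive on points and has at most two orbits on lines.

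Let $K\le\Gamma\mathrm L(W)$ be the full preimage of the group induced on $\mathbb P(W)$. It is transitive on $W^\#$, so (Q1) applies.

*Suppose that $S=K^\infty\ne1$.* The field $F'=\mathrm{End}_S(W)$ contains $F$. Since $m\ge3$, we have $|S/Z(S)|>|\mathrm{PGL}_2(q)|$.

Let $H_W=H\cap(1\otimes\mathrm{GL}(W))$. The quotient $K/H_WF^\times$ is a section of $\mathrm{P\Gamma L}(U)$, so $S\le H_WF^\times$. Since $S$ is perfect, $S\le H_W$. Moreover $S$ is normal in $H$, and $V\cong W\oplus W$ as an $S$-module. Replacing $F$ by $F'$ gives the decomposition in the Claim.

*Suppose that $K\le\Gamma\mathrm L_1(E)$, where $|E|=q^m$.* The elements of $K\cap E^\times$ that centralize $F$ form a subgroup of index $O(\log^2|E|)$ in $E^\times$. This subgroup generates the field $E$, so $F\subseteq E$.

There are at least $q^{2m-4}$ lines, and they form at most two orbits. Hence
$$q^{2m-4}\le2|K/F^\times|\le4q^{m-1}\log_2(q^m).$$
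For large $|V|$ this forces $m=3$.

The kernel of $H$ on $\mathbb P(U)$ has order at most $3fq^3$. So the image of $H$ meets $\mathrm{PGL}(U)$ in a subgroup of order at least $q^3/(10f^2)$, and this subgroup contains $\mathrm{PSL}(U)$ by (Q2). Since $K$ is solvable, $H^\infty=\mathrm{SL}(U)\otimes1$. Identify $V$ with $E^2$. Then
$$\mathrm{SL}_2(q)\le H\le M:=(\mathrm{GL}_2(q)\circ E^\times)\rtimes\mathrm{Aut}(E).$$

Put $\delta(x,y)=xy^q-x^qy$. It vanishes exactly when $x$ and $y$ are dependent over $F$. Every bivector in dimension 3 is decomposable, so $\delta$ induces an isomorphism $\bigwedge_F^2E\to E$. Therefore the $\mathrm{SL}_2(q)$-orbits on $R_2$ are the fibres of $\delta$. Its orbits on $R_1$ correspond to the points of $\mathbb P(W)=E^\times/F^\times$.

The element $(x,y)\mapsto\lambda(x^\alpha,y^\alpha)g$ of $M$ acts on the values of $\delta$ by
$$z\mapsto\lambda^{q+1}\det(g)\,z^\alpha .$$
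Since $\gcd(q+1,q^2+q+1)=1$, this defines a surjection $M\to\Gamma\mathrm L_1(E)$. For the same reason, $w\mapsto w^{q+1}$ identifies the action of $M$ on $\mathbb P(W)$ with the action of its image on $E^\times/F^\times$.

Now $R_1$ is a single $H$-orbit. So the image of $H$ has two orbits on $E^\times$ and is transitive on $E^\times/F^\times$. By (6), $H$ is in family 13. This proves the Claim.

**The possibilities for $S$.**

If $S=G_2(q)$, then $H$ preserves three classes of lines of $\mathbb P(W)$: the hexagon lines, the other totally isotropic lines, and the nondegenerate lines. Together with $R_1$ this gives at least four orbits, which is impossible.

If $S=\mathrm{Sp}(W)$ with $\dim W\ge4$, then (6) gives family 6.

Let $S=\mathrm{SL}(W)$. Its orbits on $R_1$ correspond to the points of $\mathbb P(U)$. It is transitive on $R_2$ if $m\ge3$. If $m=2$, its orbits on $R_2$ are the level sets of the determinant.

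If $H$ is transitive on $R_1$, then $R_2$ splits. So $m=2$, and (6) gives family 12 with $Q=\det$.

Otherwise $H$ does not interchange the tensor factors, since it would then contain $\mathrm{SL}(U)$ as well. It has two orbits on $\mathbb P(U)$, and by irreducibility neither is a single point. By (6), $H$ is in family 11.

This proves the direct part of Theorem 1.

## 6. The listed groups are 2-closed of rank 4

In each family we show that $H$ is irreducible with three orbits on $V^\#$, and that $H$ is the stabilizer $H^*$ of 0 in $(V\rtimes H)^{(2)}$. Families 1–4 are covered by (Q3) and Lemma 6.

### Families 5 and 12

The group $H$ contains the isometry group. That group is irreducible and, by Witt's theorem, transitive on each level set in $V^\#$.

In odd dimension, scalars fuse the nonzero values into two square classes. These classes are distinguished by the type of $v^\perp$. In even dimension, $\Gamma\mathrm O$ induces all of $\Gamma\mathrm L_1(q)$ on the values. So there are three orbits in both cases. By (Q4), $H^*\le\Gamma\mathrm O$, and hence $H^*=H$.

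### Families 6, 11 and 13

There are three orbits, by Witt's theorem in family 6 and by the orbit descriptions of §5.3 in the other two.

In families 6 and 11, an invariant subspace has the form $U_0\otimes W$, and $H$ fixes no point of $\mathbb P(U)$. In family 13 it has the form $U\otimes W_0$, and $H$ is transitive on $\mathbb P(W)$. So $H$ is irreducible.

The set $R_1$ is a union of orbits, so (Q4) gives $H^*\le\Gamma_m(q)$, where $m=\dim W$. (When $m=2$, an element interchanging the factors cannot preserve the orbit defined by $\Sigma$.) This settles family 11. In family 6, $H^*$ preserves the totally isotropic lines of $\mathbb P(W)$, so it normalizes $\mathrm{Sp}(W)$.

For family 13, apply the case $m=3$ of §5.3 to $H^*$; that argument did not use the diameter. The group $H^*$ cannot contain $\mathrm{SL}(W)$, because it already contains $\mathrm{SL}(U)$ and has three orbits. So it induces on $W$ a subgroup of some $\Gamma\mathrm L_1(E')$.

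The group induced by $H$ is transitive on $\mathbb P(W)$ and normalizes both fields. Hence $E^\times\cap E'^\times$ has index $O(\log^2q)$ in $E^\times$, and $E'=E$. Thus $H^*\le M$, and $H^*=H$.

### Families 7 and 8

The two summands $V_1,V_2$ are not isomorphic as $\mathbb F_pL$-modules, since the stabilizer of a nonzero vector in one fixes no nonzero vector in the other. The graph automorphism interchanges their isomorphism types. So $N(L)$ interchanges the summands and is irreducible.

The group $N(L)$ contains the scalars on each summand separately, and $L$ is transitive on flags and on antiflags. So there are three orbits.

All nontrivial subdegrees exceed $|V|^{1/2}$, so $H^*$ is linear by Proposition 5. It preserves $V_1\cup V_2$. Apply §5.2 to $L^*=(H^*)^\infty\ge L$. The summands are not isomorphic as $L^*$-modules, so $L^*$ also belongs to family 7 or 8.

The incident pairs form the unique orbit in $V_1^\#\times V_2^\#$ of size prime to $p$. Its size is $(q^m-1)(q^{m-1}-1)$ in family 7 and $(q^4-1)(q^2-1)$ in family 8. Together with $|V_1|$, this determines the family and $q$. Hence $L^*=L$ and $H^*=N(L)$.

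### Families 9 and 10

Let $D=\mathrm{Spin}_{10}^+(q)$, with half-spin module $V$ and natural module $Y$. We use the following standard description from the theory of spinors and triality [Ch].

There is a $D$-equivariant quadratic map $\gamma$ from $V$ onto the singular vectors of $Y$. Its nonzero zeros are the pure spinors, whose 1-spaces correspond to one family of maximal singular subspaces of $Y$. The group $N(D)$ acts compatibly on $\mathbb P(Y)$.

For a hyperbolic pair $z,z'$ with $Y_0=\langle z,z'\rangle^\perp$, we have $V=S^+\oplus S^-$ under $\mathrm{Spin}(Y_0)$, and
$$\gamma(x+y)=Q^+(x)z+x\cdot y+Q^-(y)z'.$$
Here $Q^\pm$ are the invariant forms on the half-spin modules $S^\pm$. The triality product $x\cdot y\in Y_0$ is nonzero if $Q^+(x)\ne0$ and $y\ne0$. In particular,
$$\gamma^{-1}(z)=\{x\in S^+:Q^+(x)=1\}.$$

The groups $L$ in families 9 and 10 are the pointwise stabilizers in $D$ of an anisotropic subspace $\Pi\le Y$, of dimension $j=1$ and $j=2$ respectively. They are irreducible on $V$. The $L$-invariant quadratic form is
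$$\pi(v)=(\gamma(v),\,\cdot\,)|_\Pi\in\Pi^*\cong\mathbb F_{q^j}.$$

*Pure spinors.* The subspace $\Pi$ meets every maximal singular subspace trivially. By Witt's theorem, $L$ is transitive on each family of such subspaces. So $\mathbb F_q^\times L$ is transitive on the pure spinors.

*Impure spinors.* We show that $L$ is transitive on the impure spinors with a given value of $\pi$. By Witt's theorem, $L$ is transitive on the nonzero singular vectors $z$ that induce a given functional on $\Pi$. It remains to show that $L_z$ is transitive on $\gamma^{-1}(z)$.

Choose a hyperbolic partner $z'$ of $z$, taking it in $\Pi+\langle z\rangle$ if $\Pi\not\le z^\perp$. The projection of $\Pi$ to $Y_0$ is then anisotropic, so it lies in an anisotropic plane of $Y_0$. The pointwise stabilizer of this plane in $\mathrm{Spin}(Y_0)$ is $\mathrm{Spin}_6^-(q)=\mathrm{SU}_4(q)$, and it lies in $L_z$. It acts naturally on $S^+=\mathbb F_{q^2}^4$, so it is transitive on $\gamma^{-1}(z)$.

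*Multipliers.* Let $\overline L$ be the algebraic group of $L$, and let $\overline Z$ be the $j$-dimensional torus of scalars on its irreducible summands. The multiplier map $\overline L\,\overline Z\to\overline Z$, $g\zeta\mapsto\zeta^2$, is surjective. Its kernel is the connected group $\overline L$, because the elements of $\overline Z$ with square 1 form the centre of $\overline L$.

By Lang's theorem, the map is surjective on $\mathbb F_q$-points. So $N(L)$ is transitive on the nonzero values of $\pi$. Hence $N(L)$ has at most three orbits on $V^\#$, and exactly three by §5.1.

*Closure.* The group $H^*$ preserves the pure spinors, so $H^*\le N(D)$ by (Q4). It also preserves $\gamma^{-1}(\Pi^\perp)$. Since $\Pi^\perp$ is spanned by its singular vectors, $H^*$ stabilizes $\Pi$. It therefore normalizes $L=(D_\Pi)^\infty$.

This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

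Let $K$ contain the given maps, and suppose that $K$ is not 2-transitive. We have
$$|C|\ge(n-1)/n^{1/4}\ge n^{3/4}-1.$$
So $C$ lies in no proper subfield and is irreducible on $V=\mathbb F_n$. Thus $K$ is primitive. Every nontrivial subdegree of $K$ is divisible by $|C|$.

A group preserving a nontrivial product decomposition $\Lambda^t$ has a nontrivial subdegree at most $t(n^{1/t}-1)\le2\sqrt n$. So $K$ preserves none. Diagonal groups do not have prime power degree, and (Q6d) excludes almost simple groups. By Lemma 4, $K=V\rtimes H$ with $C\le H\le\mathrm{GL}(V)$.

Since $n>(k-1)^4$, every element of $\mathbb F_n$ is a sum of two $k$th powers [Sm]. Every nonempty $H$-invariant subset of $V^\#$ contains a coset of $C$. Hence $H$ has diameter two, and Proposition 3 applies.

For every $H$-invariant set $\Delta\subseteq V^\#$,
$$|C|\ \text{ divides }\ \gcd(|\Delta|,n-1).$$
We show that this rules out every case except (A). Case (D1) is excluded by assumption.

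- In (B), take $\Delta=V_1^\#\cup V_2^\#$. Its size is less than $2\sqrt n$.
- In (C), take the $(q+1)(q^m-1)$ rank one tensors. The gcd is $(q^m-1)\gcd(q+1,q^m+1)\le2n^{2/3}$.
- In (D2), take the $q^{2m}-1$ singular vectors. The gcd is $q-1$.
- In (D3) with $m\ge3$, take the $(q^m-\varepsilon)(q^{m-1}+\varepsilon)$ singular vectors, where $\varepsilon=\pm1$ is the type. The gcd is at most $(q^m+1)(q-1)\le n^{2/3}$.
- For $\Gamma\mathrm O_4^-(q)$ and $\mathrm{Sz}(q)$, there is an invariant set of size $(q^2+1)(q-1)=(n-1)/(n^{1/4}+1)<|C|$.
- In the rest of (D4)–(D6), $|\Delta(L)|=O(n^{7/10})$.

So $H\le\Gamma\mathrm L_1(E)$ for a field $E\subseteq\mathrm{End}(V)$ of order $n$. The group $C\cap E^\times$ has order at least $|C|/\log_2n>\sqrt n$. It therefore generates both $E$ and $\mathbb F_n$, so these fields coincide and $K\le\mathrm{A\Gamma L}_1(n)$.

Next let $G\le\mathrm{A\Gamma L}_1(n)$ be primitive of rank $r$, with point stabilizer $G_0$. Then $G$ contains the translations. Put $C=G_0\cap\mathbb F_n^\times$. We have
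$$n-1\le(r-1)|G_0|\le(r-1)|C|\log_2n .$$
If $3\le r\le n^{1/4}/\log_2n$, then $C$ has index at most $n^{1/4}$, and the first assertion applies to $K=G^{(2)}$.

Finally let $n=q^4$, and let $\varphi:\mathbb F_{q^2}\to\mathbb F_q$ be linear with kernel $\mathbb F_q$. Then $Q(x)=\varphi(x^{q^2+1})$ is a nondegenerate quadratic form on $\mathbb F_n$ over $\mathbb F_q$. Its nonzero zeros form the subgroup $C$ of index $q+1$, so it has minus type, and $C$ acts by similarities. The group $V\rtimes\Gamma\mathrm O_4^-(q)$ contains $V\rtimes C$, has rank 3, and is not solvable. Thus the conclusion fails for $k=n^{1/4}+1$. ∎
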